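\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{{\mathbb{R}^2}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\title{Logarithmic Moments and Uniform Decay of the Inhomogeneous Navier--Stokes System in $\mathbb{R}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study weak solutions of the planar inhomogeneous Navier--Stokes system with a bounded density of finite mass. The viscosity is an arbitrary positive $C^1$ function of the density, and no smallness is assumed. We prove that the velocity converges to its mean uniformly on $\R$, for all bounded initial velocities, if and only if $\int\rho_0\log(e+|x|)\,dx<\infty$. The convergence is then exponential and as fast as in the energy norm. For general finite-energy velocities the same conclusion holds with the weight $\log|x|\log\log|x|$, which cannot be lowered. The proof shows that, in Lagrangian coordinates, the velocity differs by a bounded field from the solution of a scalar heat equation.
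\end{abstract}

\section{Introduction}

We consider an incompressible fluid in $\R$ whose density $\rho$, velocity $u$ and pressure $P$ obey
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\qquad \dv u=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-\dv(2\mu(\rho)Du)+\nabla P=0,\\
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{cases}
\end{equation}
Here $Du$ is the symmetric part of $\nabla u$, and $\mu\in C^1[0,\infty)$ is positive. We always assume
\begin{equation}\label{data}
0\le\rho_0\le\bar\rho,\qquad 0<m\triangleq\int\rho_0<\infty,\qquad \sqrt{\rho_0}\,u_0\in L^2,\qquad\int\rho_0u_0=0.
\end{equation}
The last condition only fixes the Galilean frame.

Global weak solutions for general $\mu$ are due to Lions \cite{L}; see also Desjardins \cite{D1} for the whole space. For constant viscosity with vacuum, global regularity was studied by L\"u--Shi--Zhong \cite{LSZ}, Danchin--Mucha \cite{DM} and Hao--Shao--Wei--Zhang \cite{HSWZ}. \v{S}kondri\'c--Violini \cite{SV} proved exponential relaxation of a bounded Lipschitz patch in vacuum. For variable viscosity, Desjardins \cite{D2} and Peng--Wang \cite{PW} obtained additional regularity when $\mu(\rho_0)$ is close to a constant, with algebraic decay of $\nabla u$ on $\R$ in \cite{PW}. Zhong \cite{Z} considered strong solutions with $\|\nabla\mu(\rho_0)\|_{L^q}$ small.

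The energy controls only $\sqrt\rho u$ and $\nabla u$ in $L^2$, and in two dimensions this does not bound $u$ far from the bulk of the fluid. Fan--L\"u--Wang \cite{FLW}, whose work is the starting point of this paper, overcame this by Hardy space estimates. They proved that $u$ has a limit $u_\infty(t)$ at spatial infinity and that $\|u(t)\|_{L^\infty}$ decays exponentially. They assume $\rho_0|x|^2\in L^1$ and $\nabla u_0\in L^2$. In addition, either $\mu\equiv1$, or $\rho_0\in H^1\cap W^{1,q}$ and $\|\mu(\rho_0)-1\|_{L^\infty}$ is small in terms of the data. We obtain these two conclusions with no smallness and no differentiability of the data, and we determine which moment of $\rho_0$ is needed.

Put $\ell(x)=\log(e+|x|)$, $\nu=\mu(0)$ and $\dot f=f_t+u\cdot\nabla f$. For a density $\varrho$ we write $\varrho(\Omega)=\int_\Omega\varrho$, and $(\cdot,\cdot)_\varrho$, $\|\cdot\|_\varrho$ denote the product and norm of $L^2(\varrho\,dx)$. We set
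\[
a_t(v,w)=\int2\mu(\rho(t))Dv:Dw,\qquad e(t)=a_t(u(t),u(t)).
\]
A \emph{weak solution} is a pair with $0\le\rho\in L^\infty\cap C([0,\infty);L^1)$, $u\in L^2_{loc}([0,\infty);H^1_{loc})$ and $\nabla u\in L^2_{t,x}$, which satisfies \eqref{NS} in distributions (with divergence-free test fields in the momentum equation), and such that
\begin{equation}\label{EI}
\tfrac12\|u(t)\|_{\rho(t)}^2+\int_s^te\le\tfrac12\|u(s)\|^2_{\rho(s)}
\quad\text{for $s=0$ and a.e.\ $s>0$, and a.e.\ $t>s$.}
\end{equation}
Our results concern every such solution, including those of \cite{FLW}. By \eqref{flat} below and \cite{DL}, $u$ has a unique measure-preserving, a.e.\ invertible flow $X_t$, and $\rho(t)\circ X_t=\rho_0$. We shall see that $u$ has a representative which is continuous for $t>0$, and we use it throughout.

Let $S(t)$ be the semigroup of the scalar equation $\rho_0w_t=2\nu\Delta w$, acting componentwise on vectors (see Section \ref{S2}). Our first theorem is a representation of the velocity.

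\begin{theorem}\label{T1}
Assume \eqref{data} and
\begin{equation}\label{log}
\int\rho_0\log(e+|x|)\,dx<\infty.
\end{equation}
Then every weak solution satisfies $u(t)\circ X_t=S(t)u_0+W(t)$, where $W(t)$ has a limit at spatial infinity and
\begin{equation}\label{rep}
\sup_{\tau\le t\le T}\|W(t)\|_{L^\infty}\le C\|u_0\|_{\rho_0}\qquad(0<\tau<T<\infty).
\end{equation}
The constant depends only on $\tau,T,\bar\rho,\mu,m$, an upper bound for $\|u_0\|_{\rho_0}$, and a majorant of $\rho_0$ in the sense of \eqref{maj}.
\end{theorem}

It leads to the main result.

\begin{theorem}\label{T2}
Assume \eqref{data} and one of the conditions
\[
\mathrm{(H1)}\quad\rho_0\ell\in L^1\ \text{ and }\ u_0\in L^\infty,\qquad\qquad
\mathrm{(H2)}\quad\rho_0\,\ell\log\ell\in L^1.
\]
Then every weak solution has the following properties.

1. $($Energy and gradient$)$ We have $\sup_t\int\rho\ell<\infty$, and there are $q>2$ and $\sigma>0$ with
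\begin{equation}\label{dec}
\|\sqrt\rho u(t)\|_{L^2}+\|\nabla u(t)\|_{L^2\cap L^q}\le Ce^{-\sigma t},\qquad t\ge1.
\end{equation}

2. $($Far field$)$ For each $t>0$, $u(t)$ is bounded and $u_\infty(t)=\lim_{|x|\to\infty}u(x,t)$ exists.

3. $($Uniform decay$)$ For every $\sigma>0$ such that $\|\sqrt\rho u(t)\|_{L^2}=O(e^{-\sigma t})$,
\begin{equation}\label{unif}
\|u(t)\|_{L^\infty}+\|X_t-X_\infty\|_{L^\infty}\le Ce^{-\sigma t},\qquad t\ge1,
\end{equation}
where $X_\infty:\R\to\R$ is a measure-preserving map.
\end{theorem}

Since $\|\sqrt\rho u\|_{L^2}\le\sqrt m\|u\|_{L^\infty}$, the rate in \eqref{unif} is optimal. So are both moment conditions.

\begin{theorem}\label{T3}
1. Assume \eqref{data} and $\int\rho_0\ell=\infty$. If $u_0$ is bounded and tends to $c$ at infinity, then every weak solution satisfies
\[
\lim_{|y|\to\infty}\int\psi(t)\,u(X_t(y),t)\,dt=c\int\psi\qquad\text{for all }\psi\in C_0^\infty(0,\infty).
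\]
In particular $\int_t^{t+1}\|u\|_{L^\infty}\ge|c|$ for all $t\ge0$. Every such $\rho_0$ admits a smooth divergence-free $u_0$ of this kind with $c\ne0$.

2. Let $\phi\ge1$ be nondecreasing, with $\liminf_{r\to\infty}\phi(r)/(\log r\log\log r)=0$. There are smooth data satisfying \eqref{data}, \eqref{log}, $\rho_0\phi(|x|)\in L^1$, $\rho_0\in\bigcap_kH^k$, $\dv u_0=0$ and $\nabla u_0\in L^2$, for which every weak solution has $\|u(t)\|_{L^\infty}=\infty$ for all $t>0$.
\end{theorem}

\begin{remark}
Thus \eqref{log} is necessary and sufficient for uniform decay from all bounded data. If it fails, the far field never changes. In the example of part 2, the estimate \eqref{dec} still holds by Lemma \ref{energy}, so exponential decay of the energy does not imply uniform decay. For radial $\rho_0$, \eqref{log} is Feller's condition that infinity be an entrance boundary for $S(t)$; see \cite{KK} for a related effect in filtration equations.
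\end{remark}

\begin{remark}
Under their stronger hypotheses, the authors of \cite{FLW} also obtain uniqueness, bounds on $\nabla^2u$, and $u-u_\infty\in L^r$ for $r\ge5$. We do not claim these for weak solutions with arbitrary $\mu$; see, however, Remark \ref{last}.
\end{remark}

The proof has three ingredients.

{\it 1. Freezing the coefficients along the flow.} For general $\mu$ we cannot test the equation with $\dot u$. As a preliminary step, we compare $u$ on short time intervals with a frozen Stokes flow, using the estimate of Meyers \cite{M} and the Lusin--Lipschitz argument of Crippa--De Lellis \cite{CD}. This gives $V=u\circ X$ slightly more than half a time derivative.

{\it 2. Reduction to a scalar equation.} The planar Stokes kernel is a scalar logarithm plus a bounded matrix. Together with conservation of momentum, which is also central in \cite{SV,FLW}, this yields $\rho_0V_t=2\nu\Delta(V-E)$. The error $E$ vanishes at spatial infinity, but it contains a full time derivative of $V$.

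{\it 3. Maximum principles at each time frequency.} To recover the missing half derivative, we localize pressure and vorticity to the set where one time frequency of the velocity is large. That set has little mass, and on it the system is scalar up to a small bounded term. In the remote far field we use instead that $S(t)$ is smooth in time with values in $L^\infty$.

Section \ref{S2} contains the linear tools, and Section \ref{S3} the estimates for weak solutions. Theorem \ref{T1} is proved in Section \ref{S4}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S5}.

\section{Analytic Tools}\label{S2}

Fix a standard mollifier $\eta$ supported in $B_1$ and put $h^\flat=\eta*h$. The Sobolev inequality and the Cauchy--Schwarz inequality in Fourier variables give, for $2\le r<\infty$,
\begin{equation}\label{flat}
\|h-h^\flat\|_{L^r}+\|\nabla h^\flat\|_{L^\infty}+\|\ell^{-1/2}(h^\flat-h^\flat(0))\|_{L^\infty}\le C_r\|\nabla h\|_{L^2}.
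\end{equation}
We also use the following classical facts.
\begin{itemize}
\item[(F1)] The Jacobian $\{f,g\}=\partial_1f\partial_2g-\partial_2f\partial_1g$ satisfies $\|\{f,g\}\|_{\dot H^{-1}}\le C\|\nabla f\|_{L^2}\|\nabla g\|_{L^2}$ \cite{CLMS}.
\item[(F2)] The operator $\mathbb Q=\nabla\Delta^{-1}\dv$ is bounded on $L^2((1+|x|)^{-1}dx)$ \cite{S}, and $\|[f,\mathbb Q]\|_{L^2\to L^2}\le C\|f\|_{BMO}\le C\|\nabla f\|_{L^2}$ \cite{CRW}.
\item[(F3)] If $g$ is the maximal function of $|\nabla f|$, then outside a null set $|f-f^\flat|\le Cg$ and $|f(x)-f(x')|\le C|x-x'|(g(x)+g(x'))$.
\item[(F4)] A Lipschitz map from a subset of $\R$ to a Hilbert space extends to $\R$ with the same Lipschitz constant (Kirszbraun).
\end{itemize}

Let $0\le\varrho\le\bar\rho$ have mass $m$, and let $\D=\D_\varrho$ be the space of $h\in H^1_{loc}$ with $\|h\|_\D^2=\|h\|_\varrho^2+\|\nabla h\|_{L^2}^2<\infty$. By \eqref{flat}, $|h^\flat(0)|\le C\|h\|_\D$, where $C$ depends on $\bar\rho$, $m$ and the radius of a disc $B_R$ carrying half the mass. Hence $\D$ is a Hilbert space, and
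\begin{align}
\int_\Omega\varrho h^2&\le C\Big(\int_\Omega\varrho\ell+\varrho(\Omega)^{1/2}\Big)\|h\|_\D^2,\label{cap}\\
\inf_c\|h-c\|_\varrho^2&\le C\Big(\bar\rho+\int\varrho\ell\Big)\|\nabla h\|_{L^2}^2,\label{poin}
\end{align}
the last constant being absolute. Let $\chi^R$ be a logarithmic cutoff, equal to $1$ on $B_R$ and supported in $B_{R^2}$, with $|\nabla^i\chi^R|\le C|x|^{-i}/\log R$ for $i=1,2$. Truncation and multiplication by $\chi^R$ show that $C_0^\infty$ is dense in $\D$.

A \emph{majorant} of $\varrho$ is a nonincreasing function $\ell^*\in L^1(0,m)$ with
\begin{equation}\label{maj}
\varrho(\{\ell>\ell^*(v)\})\le v\qquad(0<v<m).
\end{equation}
One exists exactly when $\varrho\ell\in L^1$, and then $\int_\Omega\varrho\ell\le\int_0^{\varrho(\Omega)}\ell^*$.

The first lemma is the estimate of Meyers \cite{M} for the Stokes system.

\begin{lemma}\label{meyers}
There are $p\in(2,4]$ and $C$, depending only on $\bar\rho$ and $\mu$, with the following property. If $\dv v=0$, $\nabla v\in L^2$ and $-\dv(2\mu(\varrho)Dv)+\nabla P=f$, then
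\[
[v]\triangleq\|\nabla v\|_{L^2\cap L^p}\le C(\|\nabla v\|_{L^2}+\|f\|_{L^2}).
\]
\end{lemma}
\begin{proof}
Let $\Pi=2D\Delta^{-1}(\mathrm{Id}-\mathbb Q)\dv$. On symmetric matrix fields in $L^2$, this is the orthogonal projection onto the symmetric gradients of divergence-free fields. By interpolation its norm on $L^p$ tends to $1$ as $p\to2$. With $\bar\mu=\max_{[0,\bar\rho]}\mu$ we have
\[
Dv=\Pi\big((1-\mu(\varrho)/\bar\mu)Dv\big)+\bar\mu^{-1}\Pi(\mu(\varrho)Dv).
\]
The last term has $H^1$ norm at most $C(\|\nabla v\|_{L^2}+\|f\|_{L^2})$. A Neumann series in $L^2\cap L^p$ and Korn's inequality finish the proof.
\end{proof}

The fundamental solution of the Stokes system with viscosity $\nu$ is
\begin{equation}\label{Gamma}
\Gamma=\Gamma_0\mathrm{Id}+K,\qquad\Gamma_0(x)=-\frac{\log|x|}{4\pi\nu},\qquad K(x)=\frac{x\otimes x}{4\pi\nu|x|^2}.
\end{equation}
Note that $\Gamma_0$ is the fundamental solution of $-2\nu\Delta$. We write $\nabla^\perp=(-\partial_2,\partial_1)$.

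\begin{lemma}\label{kernels}
1. If $f\in L^2$, $\ell f\in L^1$ and $\int f=0$, then $\Gamma_0*f$ tends to zero at infinity, and $\|\Gamma_0*f\|_{L^\infty}\le C(\|\ell f\|_{L^1}+\|f\|_{L^2})$.

2. If $P,\zeta\in L^2$ and $f=\nabla P-\nabla^\perp\zeta\in L^1$, then $b=K*f$ satisfies $\|b\|_{L^\infty}\le C\|f\|_{L^1}$, $\nabla b\in L^2$, $2\nu\dv b=P$ and $2\nu\curl b=\zeta$. Moreover,
\begin{equation}\label{equi}
\|P\|_{L^2}^2\le\|\zeta\|_{L^2}^2+C\|f\|_{L^1}^2.
\end{equation}
\end{lemma}
\begin{proof}
1. Since $\int f=0$, we may subtract $\ell(x)$ from $\log|x-y|$. The function $\log^+|x-y|-\ell(x)$ is bounded by $C\ell(y)$ and tends to zero as $|x|\to\infty$. The part $\log^-|x-y|$ contributes at most $C\|f\|_{L^2(B_1(x))}$.

2. Differentiating $K$ gives $2\nu\dv b=\Delta^{-1}\dv f$ and $2\nu\curl b=-\Delta^{-1}\curl f$. These differ from $P$ and $\zeta$ by harmonic functions in $L^{2,\infty}$, which vanish. In the same way $\nabla b\in L^2$. Pairing $f$ with $\chi^Rb$ and letting $R\to\infty$, we get $2\nu\int f\cdot b=\|\zeta\|_{L^2}^2-\|P\|_{L^2}^2$, which implies \eqref{equi}.
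\end{proof}

Next we define the semigroups. Let $\mathcal W$ be a closed subspace of $\D$ or $\D^2$, and let $a$ be a symmetric form on it with $a(v)\triangleq a(v,v)$ comparable to $\|\nabla v\|_{L^2}^2$. Equip $\mathcal W$ with the product $(\cdot,\cdot)_\varrho+a$, and let $0\le J\le1$ be the operator representing $(\cdot,\cdot)_\varrho$. For $v_0\in\mathcal W$ put $v(t)=e^{-t(1-J)/J}v_0$, the multiplier being zero on $\ker J$. Then $(v',h)_\varrho+a(v,h)=0$ for all $h\in\mathcal W$. The spectral theorem gives, for $k\ge0$,
\begin{equation}\label{sg}
\begin{gathered}
a(v(t))\le a(v_0),\qquad\|v(t)-v_0\|_\varrho^2\le t\,a(v_0),\\
t\|\partial_t^{k+1}v\|_\varrho^2+a(\partial_t^kv)\le C_kt^{-2k}a(v_0),\qquad
\|\partial_t^kv\|_\varrho^2+t\,a(\partial_t^kv)\le C_kt^{-2k}\|v_0\|_\varrho^2.
\end{gathered}
\end{equation}
For a measurable set $\Omega$, let $S_\Omega(t)$ be this semigroup for $a(v)=2\nu\|\nabla v\|_{L^2}^2$ on the space $\D(\Omega)=\{h\in\D:h=0\text{ a.e.\ outside }\Omega\}$. The semigroup $S=S_\R$ extends to $L^2(\varrho\,dx)$ by density.

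\begin{lemma}\label{MP}
Let $w\in C^1([0,T];\D)$ satisfy $\varrho w_t-2\nu\Delta w=\varrho g$ when tested with $\D(\Omega)$. Suppose that $|g|\le G$ in $\Omega$ and $|w|\le k$ outside $\Omega$. Then there is $h\in\D(\Omega)$ with $|h|\le|w(0)|$ and
\[
\|w(t)-S_\Omega(t)h\|_{L^\infty}\le k+Gt,\qquad 0<t\le T.
\]
Moreover, $S(t)$ preserves constants and positivity.
\end{lemma}
\begin{proof}
Take $h=(|w(0)|-k)_+\operatorname{sgn}w(0)$. The functions $z=(\pm(w-S_\Omega h)-k-Gt)_+$ belong to $\D(\Omega)$, and $\|z\|_\varrho\to0$ as $t\to0$. Testing with them gives $\frac12\frac d{dt}\|z\|_\varrho^2+2\nu\|\nabla z\|_{L^2}^2\le0$, so $z=0$. Positivity follows by testing with the negative part.
\end{proof}

\begin{lemma}\label{smooth}
Let $\varrho$ have a majorant $\ell^*$. In parts 1 and 2 the constants depend on $\varrho$ only through $\bar\rho,m,\ell^*$.

1. For $k\ge0$, $t\ge\tau>0$ and bounded $g\in\D(\Omega)$, we have $\|\partial_t^kS_\Omega(t)g\|_{L^\infty}\le C_{k,\tau}\|g\|_{L^\infty}$, uniformly in $\Omega$. For $S$ this holds for all $g\in L^\infty$.

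2. If $g\in L^\infty$ and $t>0$, then $S(t)g$ has a limit at infinity. For every $\varepsilon>0$,
\[
\|S(1)g\|_{L^\infty}\le\varepsilon\|g\|_{L^\infty}+C_\varepsilon\|g\|_\varrho.
\]

3. If $\varrho\,\ell\log\ell\in L^1$, then $S(t)$ maps $L^2(\varrho\,dx)$ into $L^\infty$ for every $t>0$.
\end{lemma}
\begin{proof}
1. Let $|g|\le1$. For $\lambda\in\mathbb C$ put $A=\max(-\operatorname{Re}\lambda,0)$, and consider the contour
\[
\mathcal C=\{\operatorname{Re}\lambda\le1,\ |\operatorname{Im}\lambda|=2A+2\}\cup\{\operatorname{Re}\lambda=1,\ |\operatorname{Im}\lambda|\le2\}.
\]
Let $w_\lambda\in\D(\Omega)$ be the weak solution of $\lambda\varrho w-2\nu\Delta w=\varrho g$. Since $\partial_t^kS_\Omega(t)g=\frac1{2\pi i}\int_{\mathcal C}\lambda^ke^{\lambda t}w_\lambda\,d\lambda$, it suffices to prove $|w_\lambda|\le C_\tau e^{\tau A/2}$ on $\mathcal C$.

Write $w_\lambda=re^{i\theta}$. If $\phi\ge0$ is Lipschitz, nondecreasing and zero on $[0,1]$, then testing with $\phi(r)e^{-i\theta}$ gives
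\begin{equation}\label{polar}
\lambda\!\int\!\varrho r\phi+2\nu\!\int\!\big(\phi'|\nabla r|^2+r\phi|\nabla\theta|^2+i(r\phi'-\phi)\nabla r\cdot\nabla\theta\big)=\int\!\varrho g\phi e^{-i\theta}.
\end{equation}
If $\operatorname{Re}\lambda=1$, the real part with $\phi=(r-1)_+$ shows that $r\le1$. On the rest of $\mathcal C$, the real part gives
\begin{equation}\label{real}
2\nu\int\big(\phi'|\nabla r|^2+r\phi|\nabla\theta|^2\big)\le\int\varrho(Ar+1)\phi.
\end{equation}
Fix $s\ge1$ and take the imaginary part of \eqref{polar} with $\phi=(r-s)_+^2/r$, for which $|r\phi'-\phi|\le2(r-s)_+$. The gradient term is then bounded by the left side of \eqref{real} for the function $(r-s)_+$. Hence
\[
(2A+2)\int\varrho(r-s)_+^2\le\int\varrho(Ar+2)(r-s)_+,
\]
and therefore $\int\varrho(r-s)_+^2\le s\int\varrho(r-s)_+$. With $\mathfrak m(s)=\varrho(\{r>s\})$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{rev}
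\int\varrho(r-s)_+\le s\,\mathfrak m(s),\qquad\int_{\{r>s\}}\varrho(Ar+1)\le(2A+1)s\,\mathfrak m(s).
\end{equation}

Put $v_i=2^{-i}m$ and $s_i=\inf\{s\ge1:\mathfrak m(s)\le v_i\}$, so that $s_0=1$. Suppose $d=s_{i+1}-s_i>0$. Then $\{r\ge s_{i+1}\}$ has mass at least $v_{i+1}$, so $d\le2s_i$ by \eqref{rev}. By \eqref{real} and \eqref{rev}, the function $h=\min((r-s_i)_+,d)$ satisfies $\|h\|_\D^2\le C(A+1)s_iv_id$. Also $h=d$ on a set of mass $v_{i+2}$ on which $\ell\le\ell^*(v_{i+2})$. Applying \eqref{cap} to that set, we find
\[
s_{i+1}\le s_i\big(1+C(A+1)c_i\big),\qquad c_i=v_i\ell^*(v_{i+2})+v_i^{1/2}.
\]
Since $\ell^*\in L^1$, the series $\sum c_i$ converges. Treating finitely many factors separately, we get $s_\infty=\lim s_i\le C_\tau e^{\tau A/2}$. Finally $\mathfrak m(s_\infty)=0$, so \eqref{real} with $\phi=(r-s_\infty)_+$ gives $r\le s_\infty$ a.e.

2. The function $h=S(t)g$ is bounded and satisfies $2\nu\Delta h=\varrho h_t$, where $h_t$ is bounded and $\int\varrho h_t=0$. By Lemma \ref{kernels} and Liouville's theorem, $h=c-\Gamma_0*(\varrho h_t)$, which tends to $c$. The estimate follows from Lemma \ref{kernels}, part 1, \eqref{sg} and the bounds
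\[
|c|\le m^{-1/2}\|h\|_\varrho+\|h-c\|_{L^\infty},\qquad
\|\ell\varrho h_t\|_{L^1}\le\|h_t\|_{L^\infty}\int_{\{\ell>s\}}\varrho\ell+s\sqrt m\,\|h_t\|_\varrho,
\]
with $s$ large.

3. This is the passage from a Faber--Krahn inequality to a heat kernel bound (compare \cite{G}), which we carry out by De Giorgi's iteration. If $\varrho(\{h\ne0\})\le v$, then \eqref{cap} gives $\|h\|_\varrho^2\le\kappa(v)\|h\|_\D^2$, where
\[
\kappa(v)=C\Big(v^{1/2}+\int_{\{\ell>v^{-1/2}\}}\varrho\ell\Big),\qquad\sum_{i\ge0}\kappa(2^{-i})<\infty.
\]
Let $\|g\|_\varrho\le1$, let $n$ be large, and put $h_i=(S(t)g-2^n(2-2^{-i}))_+$. Suppose that $\|h_i\|_\varrho^2\le8^{-i}$ for $t>t_i$; this holds for $i=0$ with $t_0=0$. Then $\varrho(\{h_{i+1}>0\})\le2^{2-2n-i}$ for $t>t_i$. Since $\frac d{dt}\|h_{i+1}\|_\varrho^2=-4\nu\|\nabla h_{i+1}\|_{L^2}^2$, the bound for $i+1$ holds with $t_{i+1}=t_i+C\kappa(2^{2-2n-i})$. Thus $S(t)g\le2^{n+1}$ for $t>\lim t_i$, first $\varrho$-a.e., and then a.e.\ by the same energy identity. As $n\to\infty$, $\lim t_i$ tends to zero. The same argument applies to $-g$.
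\end{proof}

\section{A priori estimates and decay of the energy}\label{S3}

Let $(\rho,u)$ be a weak solution. Let $\mathcal G$ be the set, of full measure, of Lebesgue points $s>0$ of $e$ such that $u(s)\in\D_{\rho(s)}$ and $(\rho,u)$ is a weak solution on $[s,\infty)$ with data $(\rho(s),u(s))$. Note that $e$ is comparable to $\|\nabla u\|_{L^2}^2$. No moment is assumed before Lemma \ref{energy}.

\subsection{Comparison with a frozen Stokes flow}

\begin{lemma}\label{test}
Let $s<t$ belong to $\mathcal G\cup\{0\}$. Let $\varphi\in C([s,t];L^2_{loc})$ be divergence-free, with $\|\varphi\|_\rho+[\varphi]$ bounded and $\dot\varphi\in L^1(s,t;\D_\rho+L^2+L^\infty)$. Then
\[
(u,\varphi)_\rho\Big|_s^t=\int_s^t\big((u,\dot\varphi)_\rho-a_{t'}(u,\varphi)\big)\,dt',\qquad
\tfrac12\|\varphi\|_\rho^2\Big|_s^t=\int_s^t(\varphi,\dot\varphi)_\rho\,dt'.
\]
In particular $\int\rho u=0$.
\end{lemma}
\begin{proof}
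Mollify $\varphi$ in space at scale $\varepsilon$. The commutator with $u\cdot\nabla$ has $L^2$ norm at most $C\varepsilon^{1-2/p}\|\nabla u\|_{L^2}\|\nabla\varphi\|_{L^p}$. So, by \eqref{flat}, we may assume that $\nabla\varphi$ is bounded, $|\varphi|\le C\ell^{1/2}$ and $|\varphi_t|\le c(t)\ell^{1/2}$ with $c\in L^1$. The second identity then follows by integration along trajectories.

For the first, write $\varphi=\nabla^\perp\psi$ with $\psi(0,t)=0$, and test with $\varphi^R=\nabla^\perp(\chi^R\psi)$. The terms of $\varphi^R$, $\partial_t\varphi^R$ and $\nabla\varphi^R$ in which $\chi^R$ is differentiated are uniformly $O((\log R)^{-1/2})$, up to the factor $c(t)$ in $\partial_t\varphi^R$. They do not contribute to the inertial terms in the limit, since $\rho|u|+\rho|u|^2\in L^\infty_tL^1$. Those of $\nabla\varphi^R$ are also bounded in $L^2$ and vanish on $B_R$, so they do not contribute to the viscous term either.
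\end{proof}

\begin{lemma}\label{freeze}
There are $\delta_*,\theta\in(0,1)$ and $C$, depending only on $\bar\rho$ and $\mu$, with the following property. Let $s\in\mathcal G$ and $\delta^2=\int_s^{s+\tau}\|\nabla u\|_{L^2}^2\le\delta_*^2$. Let $X_{s,t}$ be the flow from time $s$. Let $v(t)$, $t\ge s$, be the semigroup solution with $v(s)=u(s)$ for the form $a_s$ on the divergence-free fields of $\D_{\rho(s)}$. Then
\begin{equation}\label{comp}
\operatorname*{ess\,sup}_{s<t<s+\tau}\|u\circ X_{s,t}-v\|_{\rho(s)}+\|(\nabla u)\circ X_{s,t}-\nabla v\|_{L^2(s,s+\tau;L^2)}\le C\delta^\theta(\tau e(s))^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
By translation and parabolic scaling we may take $s=0$ and $\tau=1$. We may also assume $\delta>0$, since only the inequality $\|\nabla u\|_{L^2_{t,x}}\le\delta$ is used. Put $\varepsilon=\delta^{1/2-1/p}\ge\delta^{1/4}$.

\emph{Step 1: a Lipschitz approximation of the flow.} Let $g(t)$ be the maximal function of $|\nabla u(t)|$, and put
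\[
\Theta(y)=\|g(X_t(y),t)\|_{L^2_t(0,1)},\qquad\Sigma=\{\Theta\le\delta^{1/2}\}.
\]
Then $\|\Theta\|_{L^2}\le C\delta$ and $|\Sigma^c|\le C\delta$. After removing a null set, (F3) and Gronwall's inequality give $|X_t(y)-X_t(y')|\le2|y-y'|$ on $\Sigma$, as in \cite{CD}. Hence $\beta(y,t)=u(X_t(y),t)$ satisfies
\begin{equation}\label{haj}
\|\beta(y)-\beta(y')\|_{L^2_t}\le C|y-y'|(\Theta(y)+\Theta(y'))
\end{equation}
on $\Sigma$. By (F4), $\beta|_\Sigma$ extends to a $C\delta^{1/2}$-Lipschitz map $\beta:\R\to L^2_t$. Then \eqref{haj} holds for a.e.\ $y,y'$, because $\Theta>\delta^{1/2}$ outside $\Sigma$. Set $Y_t=\mathrm{id}+\int_0^t\beta$. This map is bi-Lipschitz, it equals $X_t$ on $\Sigma$, and
\begin{equation}\label{Y}
\|\nabla Y_t^{\pm1}-\mathrm{Id}\|_{L^2\cap L^\infty}\le C\delta^{1/2}.
\end{equation}

The map $d=u^\flat\circ Y-\beta:\R\to L^2_t$ is $C\delta^{1/2}$-Lipschitz. By (F3) it is bounded by $C\delta^{1/2}$ on $\Sigma$, and hence everywhere, since $\Sigma$ meets every unit disc. Together with \eqref{flat}, this gives
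\begin{equation}\label{defect}
\|(u\circ Y-\beta)f\|_{L^2_{t,y}}\le C\delta^{1/2}\|f\|_{L^2\cap L^p}\qquad\text{for }f=f(y).
\end{equation}
Moreover $\partial_t(X-Y)=u^\flat\circ X-u^\flat\circ Y+(u-u^\flat)\circ X+d$. Gronwall's inequality on $\Sigma^c$ gives $\|X_t-Y_t\|_{L^2}\le C\delta$. Splitting $w=w^\flat+(w-w^\flat)$ and using H\"older's inequality on $\Sigma^c$, we deduce
\begin{equation}\label{XY}
\|w\circ X_t-w\circ Y_t\|_{L^2}\le C\varepsilon\|\nabla w\|_{L^2}.
\end{equation}

\emph{Step 2: transport of divergence-free fields.} Let $\dv w=0$, $\Phi=Y_t^{\pm1}=\mathrm{id}+\xi$ and $\tilde w=w\circ\Phi$. The chain rule gives $\{\tilde w^1,\Phi^2\}=\{\tilde w^2,\Phi^1\}$, that is,
\[
\dv\tilde w=\{\tilde w^2,\xi^1\}-\{\tilde w^1,\xi^2\}.
\]
By (F1) and \eqref{Y}, $Q=\nabla\Delta^{-1}(\dv\tilde w)$ satisfies $\|Q\|_{H^1}\le C\varepsilon\|\nabla w\|_{L^2}$. We call the divergence-free field $\tilde w-Q$ by the name $T_tw$ if $\Phi=Y_t^{-1}$, and $T_t^*w$ if $\Phi=Y_t$. Using \eqref{XY}, \eqref{Y} on $\Sigma$, and H\"older's inequality on $\Sigma^c$, we obtain
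\begin{equation}\label{T}
\begin{aligned}
\|(T_tw)\circ X_t-w\|_{L^2}+\|T_t^*w-w\circ X_t\|_{L^2}&\le C\varepsilon\|\nabla w\|_{L^2},\\
\|(\nabla T_tw)\circ X_t-\nabla w\|_{L^2}&\le C\varepsilon[w],\\
\|\nabla T_t^*w-(\nabla w)\circ X_t\|_{L^2+L^{p'}}&\le C\varepsilon\|\nabla w\|_{L^2}.
\end{aligned}
\end{equation}

Now let $[w]<\infty$ and $\tilde w=w\circ Y_t^{-1}$. Mollifying $\beta$ and $w$ justifies the identity $\tilde w_t=-(\beta\circ Y^{-1})\cdot\nabla\tilde w$. So \eqref{defect} gives $\|(\partial_t+u\cdot\nabla)\tilde w\|_{L^2_{t,x}}\le C\varepsilon[w]$. By \eqref{flat}, $u\cdot\nabla\tilde w$, and hence $\tilde w_t$, belongs to $L^2_tL^2((1+|x|)^{-1}dx)$. The weighted space contains no nonzero harmonic function, so $Q=\mathbb Q(\tilde w-w)$. Consequently
\[
\dot Q=\mathbb Q(\partial_t+u\cdot\nabla)\tilde w+\sum_k[u^k,\mathbb Q]\partial_k\tilde w,
\]
and (F2) yields
\begin{equation}\label{Tdot}
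\|(\partial_t+u\cdot\nabla)T_tw\|_{L^2_{t,x}}\le C\varepsilon[w].
\end{equation}

\emph{Step 3: relative energy.} Let $\varsigma=\varepsilon^{1/2}$, $w(t)=v(t+\varsigma)$, $\varphi=T_tw(t)$ and $z=u-\varphi$. By \eqref{sg} and Lemma \ref{meyers},
\[
[w]+[w']+\|w'\|_{\rho(0)}\le A\triangleq C\varsigma^{-3/2}e(0)^{1/2}.
\]
Applying \eqref{Tdot} to $w(t)=w(0)+\int_0^tw'$, we get $\|\dot\varphi-T_tw'\|_{L^2_{t,x}}\le C\varepsilon A$. Lemma \ref{test} and \eqref{EI} give
\[
\tfrac12\|z(t)\|_\rho^2+\int_0^ta_{t'}(z,z)\,dt'\le\tfrac12\varsigma e(0)-\int_0^t\big((\dot\varphi,z)_\rho+a_{t'}(\varphi,z)\big)\,dt'.
\]
We change variables by $X_t$, which carries $\rho(t)$ to $\rho(0)$, and use \eqref{T}:
\[
(T_tw',z)_{\rho(t)}+a_t(T_tw,z)=(w',T_t^*z)_{\rho(0)}+a_0(w,T_t^*z)+O\big(\varepsilon A\|z\|_{\D_{\rho(t)}}\big).
\]
The two explicit terms on the right cancel, by the equation for $v$. Therefore
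\[
\operatorname*{ess\,sup}_t\|z\|_\rho+\|\nabla z\|_{L^2_{t,x}}\le C(\varsigma e(0))^{1/2}+C\varepsilon A\le C\varepsilon^{1/4}e(0)^{1/2}.
\]
The energy identity for the frozen equation bounds $w-v$ in the corresponding norms by $C(\varsigma e(0))^{1/2}$. Now \eqref{comp} follows from \eqref{T}.
\end{proof}

\subsection{Regularity along trajectories and energy decay}

Put $V(t)=u(t)\circ X_t$ and $M(t)=(\nabla u(t))\circ X_t$.

\begin{lemma}\label{reg}
There are $q>2$ and $\alpha\in(0,1/2)$, depending only on $\bar\rho$ and $\mu$, such that
\begin{gather}
\|\nabla u(t)\|_{L^r}\le Ct^{1/r-1}\|u_0\|_{\rho_0}\qquad(r=2,q),\label{grad}\\
\|V\|_{C^{1/2+\alpha}([\tau,\infty);L^2(\rho_0dx))}+\|M\|_{C^\alpha([\tau,\infty);L^2\cap L^q)}\le C_\tau\|u_0\|_{\rho_0}\qquad(\tau>0).\label{hold}
\end{gather}
The constants depend on the data only through $\bar\rho$ and an upper bound for $\|u_0\|_{\rho_0}$. In particular, $u$ has a representative which is continuous for $t>0$.
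\end{lemma}
\begin{proof}
As long as $\delta\le\delta_*$, \eqref{comp} and \eqref{sg} give $\delta^2\le C\tau e(s)$. By continuity in $\tau$, Lemma \ref{freeze} therefore applies whenever $\tau e(s)\le c$, for a small constant $c$. Put $\vartheta=\theta/2$. Since $a_s(v(t))\le e(s)$ and $\mu(\rho)$ is transported,
\begin{equation}\label{mean}
\frac2\tau\int_{s+\tau/2}^{s+\tau}e\le\big(1+C(\tau e(s))^\vartheta\big)e(s).
\end{equation}
Let $s<t$ in $\mathcal G$ satisfy $(t-s)e(s)\le c/2$. Set $s_0=s$, and choose $s_{k+1}\in\mathcal G$ in $((s_k+t)/2,t)$ at which $e$ is at most its mean over that interval. Decrease $c$ so that $\prod_k(1+C(2^{-k}c)^\vartheta)\le2$. Induction with \eqref{mean} shows that all these means are at most $2e(s)$, so $e(t)\le2e(s)$. Thus, for all $s<t$ in $\mathcal G$,
\[
2e(s)\ge\min\Big(e(t),\frac c{t-s}\Big)\ge\frac{c\,e(t)}{c+(t-s)e(t)}.
\]
Integration in $s$ gives $\|u_0\|_{\rho_0}^2\ge c\log(1+te(t)/c)$, which proves \eqref{grad} for $r=2$.

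By scaling, it suffices to prove the remaining bounds for $t\ge1$. We omit the common factor $\|u_0\|_{\rho_0}$. Let $\tau$ be small. Each interval $I\subset[1,\infty)$ of length $\tau^{1+\vartheta}$ lies in $[s+\tau/4,s+\tau]$ for some $s\in\mathcal G$. The right side of \eqref{comp} is at most $C\tau^{1/2+\vartheta}$. On $I$, \eqref{sg} and Lemma \ref{meyers} give
\[
\|v'\|_{\rho(s)}+\|\nabla v\|_{L^p}\le C\tau^{-1/2},\qquad\|\nabla v'\|_{L^2}\le C\tau^{-1}.
\]
Put $\alpha_1=\vartheta/(2+2\vartheta)$. The oscillation of $V$ on $I$, measured in $\|\cdot\|_{\rho_0}$, is then at most $C\tau^{1/2+\vartheta}=C|I|^{1/2+\alpha_1}$. Also, with $M_I=\nabla v(t_I)\circ X_s$ for a fixed $t_I\in I$,
\[
\frac1{|I|}\int_I\|M-M_I\|_{L^2}^2\le C\tau^\vartheta=C|I|^{2\alpha_1}.
\]
By Campanato's criterion $M\in C^{\alpha_1}_tL^2$, and $\|M(t)-M_I\|_{L^2}^2\le C\tau^\vartheta$ for all $t\in I$. Hence, for every small $\tau$,
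\[
|\{|M(t)|>k\}|\le C\big(\tau^\vartheta k^{-2}+\tau^{-p/2}k^{-p}\big).
\]
Taking $\tau=k^{-(p-2)/p}$ for large $k$, we bound $M(t)$ in $L^{q_1}$ for some $q_1>2$. Interpolation completes the proof, for any $q\in(2,q_1)$.
\end{proof}

The next proof follows the two-stage scheme of \cite[Lemma 4.6]{FLW}, with \eqref{poin} in place of their Hardy space estimate.

\begin{lemma}\label{energy}
Under \eqref{log}, the estimate \eqref{dec} holds, and the densities $\rho(t)$, $t\ge0$, have a common majorant.
\end{lemma}
\begin{proof}
We have $\ell\circ X_t\le\ell+\log(1+\int_0^t|V|)$. By Jensen's inequality, $H(t)=\bar\rho+\sup_{s\le t}\int\rho(s)\ell$ is at most $C\log(e+t)$. Put $\mathcal E(t)=\int_t^\infty e$. Since $\int\rho u=0$, \eqref{EI} and \eqref{poin} give
\[
2\mathcal E\le\|u\|_\rho^2\le-CH\mathcal E',\qquad\|u(t)\|_\rho^2\le\int_{t-1}^t\|u\|_\rho^2\le CH(t)\mathcal E(t-1).
\]
Hence $\|u(t)\|_\rho\le C\exp(-ct/\log(e+t))$, which is integrable in $t$. It follows that $\ell+\log(1+\int_0^\infty|V|)$ belongs to $L^1(\rho_0dx)$. Its decreasing rearrangement is a common majorant. In particular $H$ is bounded, and the same inequalities now give exponential decay of $\|u\|_\rho$. For the gradient, apply \eqref{grad} from a time in $\mathcal G\cap(t-1,t-1/2)$.
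\end{proof}

\section{Scalar reduction and whole-space velocity control}\label{S4}

In this section time ranges over a bounded interval. We omit the factor $\|u_0\|_{\rho_0}$ from the bounds on $V$, $M$ and on all quantities that are linear in them.

\subsection{The scalar equation}\label{S41}

No moment is assumed in this subsection. Put $n(t)=\|\nabla u(t)\|_{L^2\cap L^q}$ and $\gamma=1-2/q$. By \eqref{grad}, $n$ is integrable down to $t=0$. Morrey's inequality and \eqref{flat} give
\begin{equation}\label{morrey}
|u(x)-u(x')|\le Cn|x-x'|^\gamma,\qquad|X_t(y)-y|\le C\ell(y)^{1/2},\qquad|V|\le C(1+n)\ell^{1/2}.
\end{equation}
Define the kernel
\[
B_t(y,y')=\Gamma(X_t(y)-X_t(y'))-\Gamma_0(y-y')\mathrm{Id}-K(y),
\]
and write $(Bf)(y)=\int B(y,y')f(y')\rho_0(y')\,dy'$. Let $F=(\mu(\rho_0)-\nu)(M+M^T)$, so that $|F|\le C\rho_0|M|$, and put
\[
Z^i(y,t)=\sum_{j,k}\int\partial_k\Gamma_{ij}(X_t(y)-X_t(y'))F_{jk}(y',t)\,dy'.
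\]
We extend $V$, $Z$ and $Su_0$ by zero to $t<0$. We write $f_\psi=\psi*f$ for convolution in time, and $\boldsymbol\delta$ for the Dirac mass at $t=0$.

\begin{lemma}\label{scalar}
With $E=Z+(\partial_tB)V-\partial_t(BV)+(B_0u_0)\boldsymbol\delta$, we have in distributions
\begin{equation}\label{sc}
\partial_t(\rho_0V)-2\nu\Delta(V-E)=\rho_0u_0\boldsymbol\delta.
\end{equation}
There is a bounded function $\varpi(y)$ tending to zero at infinity such that, for $\psi\in C_0^\infty(\mathbb R)$ supported in a fixed interval,
\begin{equation}\label{E}
|E_\psi(y,t)|\le C\|\psi'\|_{L^1}\varpi(y).
\end{equation}
Under \eqref{log}, $\varpi\le C\ell^{-c}$ for some $c>0$ depending only on $q$.
\end{lemma}
\begin{proof}
We have $B_0=K(y-y')-K(y)$ and $|\partial_tB|\le Cn|X_t(y)-X_t(y')|^{\gamma-1}$. The last bound is integrable in time for a.e.\ pair $(y,y')$. It also controls the variation of $\log|X_t(y)-X_t(y')|$, so such trajectories do not meet.

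Put $\varpi_0(y)=(1+|y|)^{-1}+\rho_0(\{|y'|\ge|y|^{1/2}/2\})$. Split the integrals below at $|y'|=|y|^{1/2}/2$. On the inner region use \eqref{morrey}; on the outer region use $\rho_0\le\bar\rho$ and the preservation of measure. For $0<a<2$ this gives
\[
\|B_0(y,\cdot)\|_{\rho_0}^2+\int|X_t(y)-X_t(y')|^{-a}\rho_0(y')\,dy'\le C\varpi_0(y)^{c_a},\qquad c_a>0.
\]
Take $a=2-2\gamma$ and $a=q'$. For a suitable power $\varpi$ of $\varpi_0$ we obtain
\begin{equation}\label{B}
\|B_t(y,\cdot)\|_{\rho_0}\le C\varpi(y),\qquad\|\partial_tB(y,\cdot)\|_{\rho_0}+|Z(y,t)|\le Cn(t)\varpi(y).
\end{equation}
This proves \eqref{E}. The last assertion follows from Chebyshev's inequality.

To prove \eqref{sc}, take $h\in C_0^\infty(\R;\R)$ and put
\[
g=-2\nu\Delta h,\qquad\varphi(x,t)=\int\Gamma(x-X_t(y))g(y)\,dy.
\]
The field $\varphi$ solves the Stokes system with a bounded, compactly supported force of mean zero. So it is bounded and divergence-free, and its gradient and its pressure are $O((1+|x|)^{-2})$. Moreover
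\[
\dot\varphi(x)=\int\big((u(x)-u(X_t(y)))\cdot\nabla\big)\Gamma(x-X_t(y))\,g(y)\,dy
\]
is bounded by $Cn(t)$. Thus Lemma \ref{test} applies. Using $\int\rho_0V=0$, $\Gamma_0*g=h$ and the Stokes equation for $\varphi$, we find
\begin{gather*}
(u,\varphi)_\rho=\int\rho_0V\cdot h+\int g\cdot BV,\qquad(u,\dot\varphi)_\rho=\int g\cdot(\partial_tB)V,\\
a_t(u,\varphi)=\int g\cdot(V-Z).
\end{gather*}
Substitution gives \eqref{sc}.
\end{proof}

By \eqref{sc}, the field $w=V_\psi-E_\psi$ satisfies $2\nu\Delta w=\rho_0(\partial_tV_\psi-\psi u_0)$. Also $\|w\|_{\rho_0}<\infty$ and $|w|\le C\ell^{1/2}$. Since $\int\ell|\nabla\chi^R|^2\le C$, testing with $(\chi^R)^2w$ shows that $w\in\D$. The same holds for its time derivatives. Therefore $W=V-Su_0$ satisfies
\begin{equation}\label{r}
W_\psi=E_\psi+r_\psi,\qquad\rho_0\partial_tr_\psi-2\nu\Delta r_\psi=-\rho_0\partial_tE_\psi,
\end{equation}
where $r_\psi$ is smooth in time with values in $\D$ and vanishes for very negative $t$. By uniqueness in the energy class and Lemma \ref{MP},
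\begin{equation}\label{duh}
r_\psi(t)=-\int_0^\infty S(s)\,\partial_tE_\psi(t-s)\,ds,\qquad\|r_\psi\|_{L^\infty}\le C\|\psi''\|_{L^1}.
\end{equation}

\subsection{A maximum principle at one time frequency}

Assume \eqref{log} from now on. For a function or measure $\psi$ on $\mathbb R$, put $\psi_\omega(t)=\omega\psi(\omega t)$. A \emph{kernel of order $k$} is a convolution $\Psi=\psi*\varkappa$, where $\psi\in C_0^\infty$ has mean zero and $\varkappa$ is a convolution of $k$ compactly supported finite measures of mean zero. By Taylor's formula, in any norm,
\begin{equation}\label{taylor}
\|\varkappa_\omega*f(t)\|\le C\omega^{-k}\sup_{|s-t|\le C/\omega}\|\partial_s^kf(s)\|.
\end{equation}

\begin{lemma}\label{freq}
There is $\epsilon\in(0,1)$ with the following property. For every $N$ and every kernel $\Psi$ of sufficiently large order,
\[
|\Psi_\omega*V(y,t_0)|\le C\omega^{-\epsilon}\qquad\text{if }\ell(y)\le\omega^N,\quad\tau/2\le t_0\le2T,\quad\omega\ge C.
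\]
\end{lemma}
\begin{proof}
Label the particles by their positions at time $t_0$, so that $X_{t_0}=\mathrm{id}$ and the reference density is $\varrho=\rho(t_0)$. This leaves \eqref{hold} unchanged. By \eqref{morrey} it changes $\ell$ by a bounded factor, which is absorbed by increasing $N$. The computations of Section \ref{S41} hold in the new labels for $t$ near $t_0$, without the Dirac terms.

Write $\Psi=\psi*\varkappa$ and $\bar f=\psi_\omega*f$. Put
\[
\epsilon=\alpha/4,\qquad L=\omega^\epsilon,\qquad I=[t_0-L/\omega,\,t_0+L/\omega],
\]
where $\alpha$ is decreased, if necessary, so that \eqref{Z1} below holds.

\emph{Step 1: an exact Stokes system.} Let $\tilde B=B_t-B_{t_0}$ and $R=(\partial_t\tilde B)V-\partial_t(\tilde BV)$. Put
\[
f=-\varrho\,\partial_t\bar V,\qquad U=\bar V-\bar Z-\bar R.
\]
Then $U=(\bar V-\bar E)+K*f$, where $\bar V-\bar E\in\D$ and $-2\nu\Delta(\bar V-\bar E)=f$. Apply Lemma \ref{kernels} with $P=-2\nu\dv(\bar V-\bar E)$ and $\zeta=2\nu\curl(\bar V-\bar E)$. Together with \eqref{poin} and $\int f=0$, it gives
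\begin{equation}\label{stokes}
\dv U=0,\qquad\nu\curl U=\zeta,\qquad\nabla P-\nabla^\perp\zeta=f,\qquad\|P\|_{L^2}\le C\|\partial_t\bar V\|_\varrho.
\end{equation}

We estimate these fields for $t\in I$. By \eqref{hold}, $\|\bar V\|_\varrho+\omega^{-1}\|\partial_t\bar V\|_\varrho\le C\omega^{-1/2-\alpha}$. The expression $R$ does not change when a time-independent function is subtracted from $V$. So \eqref{B} and \eqref{hold} give $\|\bar R\|_{L^\infty}\le CL\omega^{-1/2-\alpha}$.

Write $Z=Z_0+Z_1$ with $Z_0=\Gamma*\dv F$. The field $Z_0$ is divergence-free, and $F$ is $C^\alpha$ in time with values in $L^1\cap L^q$. Hence $\|\nabla\bar Z_0\|_{L^2}+\|\bar Z_0\|_{L^\infty}\le C\omega^{-\alpha}$. Next, $|Z_1(y)|\le C\int\mathsf k(y,y')|M(y')|\varrho(y')\,dy'$, where
\[
\mathsf k(y,y')=|\nabla\Gamma(X_t(y)-X_t(y'))-\nabla\Gamma(y-y')|\le C\Big|\int_{t_0}^t|X_s(y)-X_s(y')|^{\gamma-2}ds\Big|.
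\]
This kernel is symmetric. Uniformly in $y$, it is $O(|t-t_0|)$ in $L^1(\varrho\,dy')$ and bounded in $L^a(\varrho\,dy')$ for each $a<2$. Schur's test, and interpolation to the exponent $q'$, give
\begin{equation}\label{Z1}
\|Z_1\|_\varrho\le C|t-t_0|,\qquad\|Z_1\|_{L^\infty}\le C|t-t_0|^\alpha.
\end{equation}
Testing \eqref{stokes} with $U$ and with $\bar Z_0$, we obtain
\[
\nu\|\nabla U\|_{L^2}^2=\int f\cdot(\bar V-\bar R-\bar Z_1)-\nu\int\nabla U:\nabla\bar Z_0\le CL\omega^{-2\alpha}+C\omega^{-\alpha}\|\nabla U\|_{L^2}.
\]
All of this applies with $\psi'$ or $\psi''$ in place of $\psi$. Thus, on $I$ and for $i=0,1,2$,
\begin{equation}\label{U}
\|\nabla\partial_t^iU\|_{L^2}+\omega^{1/2}\|\partial_t^i\bar V\|_\varrho+\|\partial_t^i(U-\bar V)\|_{L^\infty}\le CL\omega^{i-\alpha}.
\end{equation}

\emph{Step 2: localization to a level set.} Let $\Lambda(y)=|U(y,t_0)|+\int_I|U_t(y,t)|\,dt$, so that $|U|\le\Lambda$ on $I$. Let $\mathfrak a=C_0L^2\omega^{-\alpha}$ with $C_0$ large. By \eqref{U} and Chebyshev's inequality,
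\[
\|\nabla\Lambda\|_{L^2}\le\mathfrak a,\qquad\varrho(\{\Lambda>2\mathfrak a\})\le1/\omega.
\]
Define the time-independent cutoffs $\chi_0=1$ and
\[
\chi_j=\min\big(1,(\Lambda/(L\mathfrak a)-j)_+\big),\qquad j\ge1.
\]
Then $\|\nabla\chi_j\|_{L^2}\le1/L$, and $\chi_{j-1}=1$ wherever $\nabla\chi_j\neq0$. For $j\ge1$ we also have $\|\chi_jf\|_{L^1}\le\omega^{-1/2}\|\partial_t\bar V\|_\varrho\le C\mathfrak a$. Since $P,\zeta\in H^1$, we may compute
\[
f_j\triangleq\nabla(\chi_jP)-\nabla^\perp(\chi_j\zeta)=\chi_jf+P\nabla\chi_j-\zeta\nabla^\perp\chi_j.
\]
This identity and \eqref{equi} give
\[
\|f_j\|_{L^1}\le C\mathfrak a+L^{-1}\|\chi_{j-1}P\|_{L^2},\qquad\|\chi_jP\|_{L^2}\le C\mathfrak a+C\|f_j\|_{L^1}.
\]
Initially $\|P\|_{L^2}\le C\omega^{1/2}\mathfrak a$, and each step gains a factor $L^{-1}$. Fix an integer $j\ge1/\epsilon$. Then $\|f_j\|_{L^1}\le C\mathfrak a$. The same iteration for the time derivatives gives $\|\partial_tf_j\|_{L^1}\le C\omega\mathfrak a$.

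Put $b=K*f_j$ and $w=U-b$. By Lemma \ref{kernels}, $|b|+\omega^{-1}|b_t|\le C\mathfrak a$, and
\[
2\nu\Delta w=2\nabla^\perp\zeta-\nabla(\chi_jP)-\nabla^\perp(\chi_j\zeta)=\varrho\,\partial_t\bar V+\nabla((1-\chi_j)P)+\nabla^\perp((1-\chi_j)\zeta).
\]
Let $\Omega=\{\chi_j=1\}$. The last two terms vanish when tested with $\D(\Omega)$. In that sense
\[
\varrho w_t-2\nu\Delta w=\varrho\,\partial_t(U-\bar V-b),\qquad|\partial_t(U-\bar V-b)|\le C\omega\mathfrak a,
\]
while $|w|\le CL\mathfrak a$ outside $\Omega$. Lemma \ref{MP} gives, on $I$,
\[
\|U(t)-S_\Omega(t-t_0+L/\omega)h\|_{L^\infty}\le CL\mathfrak a\le C\omega^{-\epsilon},\qquad\|h\|_\varrho\le C.
\]

\emph{Step 3: removing the free evolution.} Convolve with $\varkappa_\omega$. By \eqref{taylor} and \eqref{sg},
\[
\|\varkappa_\omega*U(t_0)-h_0\|_{L^\infty}\le C\omega^{-\epsilon}\quad\text{for some $h_0$ with}\quad\|h_0\|_\D\le C\omega^{1/2}L^{-k}.
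\]
By \eqref{stokes}, $\|\nabla U\|_{H^1}\le C\omega^{1/2}$. Hence the oscillation of $\varkappa_\omega*U(t_0)$ on a disc of radius $\omega^{-3}$ is at most $C/\omega$. If the centre $y$ of the disc satisfies $\ell(y)\le\omega^N$, then \eqref{flat} bounds the mean of $|h_0|$ on it by $C(\omega^{N/2}+\omega^3)\|h_0\|_\D$. This is at most $C/\omega$ once $k\epsilon\ge N/2+5$. Finally, \eqref{U} allows us to replace $U$ by $\bar V$.
\end{proof}

\subsection{The remote far field and summation}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $N$ so that $\varpi\le C\omega^{-3}$ on $\{\ell\ge\omega^N-1\}$. Let $k\ge N/2+1$ be large enough for Lemma \ref{freq}, and let $\Psi$ be a kernel of order $k$.

For $t\ge\tau/4$, the field $\partial_t^kS(t)u_0$ is bounded in $\D$ and its Laplacian is bounded in $L^2$. By \eqref{flat} and Sobolev's embedding it is $O(\ell^{1/2})$. With \eqref{taylor} and Lemma \ref{freq}, this gives
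\begin{equation}\label{inner}
|\Psi_\omega*W|\le C\omega^{-\epsilon}\qquad\text{on }\{\ell\le\omega^N\}\times[\tau/2,2T].
\end{equation}
On $\{\ell\ge\omega^N-1\}$, \eqref{E} gives $|E_{\Psi_\omega}|+|\partial_tE_{\Psi_\omega}|\le C/\omega$. Put
\[
\Omega=\{\ell\ge\omega^N\},\qquad w=\min\big(1,(\ell-\omega^N+1)_+\big)\,r_{\Psi_\omega}.
\]
By \eqref{r} and \eqref{inner}, $|w|\le C\omega^{-\epsilon}$ outside $\Omega$. In $\Omega$, $w$ solves the scalar equation with a source bounded by $C/\omega$. Lemma \ref{MP} on $[\tau/2,2T]$ and \eqref{duh} give
\[
|\Psi_\omega*W(t)-S_\Omega(t-\tau/2)h|\le C\omega^{-\epsilon}\ \text{ in }\Omega,\qquad\|h\|_{L^\infty}\le C\omega^2.
\]
Convolve with three more measures of mean zero at scale $1/\omega$. By \eqref{taylor} and Lemma \ref{smooth}, the term with $S_\Omega$ becomes $O(1/\omega)$ in $L^\infty$ for $t\in[\tau,T]$. We have proved that
\begin{equation}\label{piece}
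\sup_{\tau\le t\le T}\|\Psi_\omega*W(t)\|_{L^\infty}\le C\omega^{-\epsilon}\quad\text{for every kernel $\Psi$ of order $k+3$ and large $\omega$.}
\end{equation}

Take $\phi\in C_0^\infty(\mathbb R)$ with $\int\phi=1$, and put $\Phi=\boldsymbol\delta-(\boldsymbol\delta-\phi)^{*(k+4)}$. Then $\Phi\in C_0^\infty$, $\int\Phi=1$, and
\[
\Phi_2-\Phi=(\phi_2-\phi)*\sum_{i=0}^{k+3}(\boldsymbol\delta-\phi)^{*i}*(\boldsymbol\delta-\phi_2)^{*(k+3-i)}
\]
is a sum of kernels of order $k+3$. Summing \eqref{piece} over dyadic $\omega$, we get
\[
\sup_{\tau\le t\le T}\|W-\Phi_\omega*W\|_{L^\infty}\le C\omega^{-\epsilon}.
\]
For fixed $\omega$, the field $\Phi_\omega*W=E_{\Phi_\omega}+r_{\Phi_\omega}$ is bounded by \eqref{E} and \eqref{duh}. This proves \eqref{rep}.

Finally, $E_{\Phi_\omega}$ vanishes at infinity. By \eqref{r}, $\Delta r_{\Phi_\omega}$ has mean zero and equals $\rho_0$ times a bounded field. So $r_{\Phi_\omega}$ has a limit at infinity, by Lemma \ref{kernels} and Liouville's theorem. The uniform limit $W(t)$ has one too.
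\end{proof}

\section{Proof of main Theorems}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
Both hypotheses imply \eqref{log}, so part 1 is Lemma \ref{energy}. In both cases $S(t)u_0$ is bounded for $t>0$ and has a limit at infinity, by Lemma \ref{smooth}. Part 2 follows from Theorem \ref{T1}, \eqref{morrey} and the continuity of $u(t)$.

For part 3, choose $s\in(0,1)$ with $s+j\in\mathcal G$ for all integers $j\ge0$. Put $y_j=\|u(s+j)\|_{L^\infty}$, which is finite by part 2. Apply Theorem \ref{T1} and part 2 of Lemma \ref{smooth} with initial time $s+j$. By Lemma \ref{energy} the constants do not depend on $j$, so
\[
y_{j+1}\le\varepsilon y_j+C_\varepsilon\|u(s+j)\|_{\rho(s+j)}\le\varepsilon y_j+C_\varepsilon e^{-\sigma j}.
\]
Taking $\varepsilon=e^{-\sigma}/2$, we get $y_j\le Ce^{-\sigma j}$. For $t\in[s+j+1,s+j+2]$, Theorem \ref{T1} and Lemma \ref{MP} give $\|u(t)\|_{L^\infty}\le y_j+Ce^{-\sigma j}$. The same results with initial time $0$ bound $u$ on $[1,2]$. This proves the bound on $u$, and integration in time gives the bound on $X_t-X_\infty$. For $f\in C_0^\infty$, dominated convergence yields $\int f\circ X_\infty=\lim\int f\circ X_t=\int f$.
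\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
1. Let $\mathcal R=\int_0^\infty e^{-s}S(s)\,ds$. We claim that $\mathcal Rg$ vanishes at infinity whenever $g\ge0$ is bounded and vanishes at infinity. Since $\mathcal R$ is a contraction on $L^\infty$, we may assume that $g$ has compact support. The function $w=\mathcal Rg\in\D$ is bounded and nonnegative, and $2\nu\Delta w=\rho_0(w-g)$. Let $\langle w\rangle_r$ be its mean on $\partial B_r$. Testing with $\min(\log^+|x|,k)$ gives
\[
\int\rho_0(w-g)\min(\log^+|x|,k)=4\pi\nu\big(\langle w\rangle_1-\langle w\rangle_{e^k}\big)\le C.
\]
Hence $\rho_0w\ell\in L^1$. Testing with $1$ gives $\int\rho_0(w-g)=0$. By Lemma \ref{kernels} and Liouville's theorem, $w$ has a limit at infinity. The limit is zero because $\int\rho_0\ell=\infty$, and the claim is proved.

Now let $\psi(t-\cdot)$ be supported in $(0,\infty)$. By \eqref{E}, \eqref{r}, \eqref{duh} and the positivity of $S$,
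\[
\Big|V_\psi(t)-c\int\psi\Big|\le C\varpi+C\,\mathcal R\big(\varpi+|u_0-c|\big).
\]
The right side tends to zero at infinity, which is the first assertion. The lower bound follows by letting the test function increase to the indicator of $(t,t+1)$.

For the last statement, take $v=\nabla^\perp(-x^2\chi^R)$, where $x^2$ is the second coordinate. Then $\int\rho_0v\to(m,0)$ as $R\to\infty$. For large $R$ the field $u_0=v-m^{-1}\int\rho_0v$ has the required properties.

2. Choose $r_n=e^{s_n}$ with
\[
r_{n+1}\ge10r_n,\qquad\log s_n\ge2^n,\qquad\phi(r_n)\le2^{-n}s_n\log s_n.
\]
Put $x_n=(r_n-1,0)$, $m_n=n/(s_n\log s_n)$ and $\rho_0=\sum_{n\ge1}m_n\eta(\cdot-x_n)$. Then $\rho_0\in\bigcap_kH^k$, and $\int\rho_0(\phi(|x|)+\ell)\le C\sum n2^{-n}<\infty$.

Let $0\le h_n\le1$ be smooth, equal to $1$ on $B_1(x_n)$ and supported in $B_{r_n/2}(x_n)$, with $|\nabla^ih_n|\le Cs_n^{-1}|x-x_n|^{-i}$ for $i=1,2$. These supports are disjoint. Set
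\[
u_0=\sum_ns_n^{1/4}\nabla^\perp(-x^2h_n)-(c,0),
\]
where the number $c$ makes the momentum zero. The sum has finite energy and finite Dirichlet integral, because $\sum s_n^{1/2}(m_n+s_n^{-1})<\infty$.

On the support of $\rho_0$ we have $u_0^1+c\ge s_n^{1/4}h_n$. Also $\int\rho_0h_n=\|h_n\|_{\rho_0}^2=m_n$ and $\|\nabla h_n\|_{L^2}^2\le C/s_n$. Positivity of $S$, and Jensen's inequality for the spectral measure of $h_n$, give
\[
\|S(t)u_0^1+c\|_{L^\infty}\ge\frac{s_n^{1/4}}{m_n}(S(t)h_n,h_n)_{\rho_0}\ge s_n^{1/4}\exp\Big(-\frac{Ct}{m_ns_n}\Big)=s_n^{1/4-Ct/n}.
\]
The right side tends to infinity with $n$. By Theorem \ref{T1}, $u(t)$ is unbounded for every $t>0$.
\end{proof}

\begin{remark}\label{last}
For the strong solutions of \cite[Theorem 1.1]{FLW}, the integrability of $u-u_\infty$ does not need smallness of the viscosity either. For all $2<r\le\infty$,
\[
\|u-u_\infty\|_{L^r}\le C\|\sqrt\rho\,\dot u\|_{L^2},
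\]
where $C$ depends on $r,\bar\rho,\mu,m$ and $\int\rho|x|^2$. Indeed $\int\rho\dot u=0$, so \eqref{poin} and Lemma \ref{meyers} give $[u]\le C\|\dot u\|_\rho$. By Liouville's theorem,
\[
u-u_\infty=\Gamma*\dv\big(2(\mu(\rho)-\nu)Du\big)-\Gamma*(\rho\dot u).
\]
The first term is a potential of order one of a field in $L^1\cap L^p$. For the second, use $\|\Gamma(\cdot-y)-\Gamma\|_{L^r}\le C|y|^{2/r}$ if $r<\infty$, and Lemma \ref{kernels} if $r=\infty$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer, S. Semmes, Compensated compactness and Hardy spaces, J. Math. Pures Appl. 72 (1993).
\bibitem{CRW} R. Coifman, R. Rochberg, G. Weiss, Factorization theorems for Hardy spaces in several variables, Ann. of Math. 103 (1976).
\bibitem{CD} G. Crippa, C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow, J. Reine Angew. Math. 616 (2008).
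\bibitem{DM} R. Danchin, P. B. Mucha, The incompressible Navier--Stokes equations in vacuum, Comm. Pure Appl. Math. 72 (2019).
\bibitem{D1} B. Desjardins, Global existence results for the incompressible density-dependent Navier--Stokes equations in the whole space, Differential Integral Equations 10 (1997).
\bibitem{D2} B. Desjardins, Regularity results for two-dimensional flows of multiphase viscous fluids, Arch. Rational Mech. Anal. 137 (1997).
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989).
\bibitem{FLW} X. Fan, B. L\"u, X. Wang, Hardy space and exponential decay of inhomogeneous Navier--Stokes system in $\mathbb R^2$, arXiv:2610.04884.
\bibitem{G} A. Grigor'yan, Heat kernel upper bounds on a complete non-compact manifold, Rev. Mat. Iberoamericana 10 (1994).
\bibitem{HSWZ} T. Hao, F. Shao, D. Wei, Z. Zhang, On the density patch problem for the 2-D inhomogeneous Navier--Stokes equations, arXiv:2406.07984.
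\bibitem{KK} S. Kamin, R. Kersner, Disappearance of interfaces in finite time, Meccanica 28 (1993).
\bibitem{L} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1}, Oxford University Press, 1996.
\bibitem{LSZ} B. L\"u, X. Shi, X. Zhong, Global existence and large time asymptotic behavior of strong solutions to the Cauchy problem of 2D density-dependent Navier--Stokes equations with vacuum, Nonlinearity 31 (2018).
\bibitem{M} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa 17 (1963).
\bibitem{PW} Y. Peng, H. Wang, On regularity and stability results of global weak solutions to two-dimensional Navier--Stokes equations with density-dependent viscosity and vacuum, arXiv:2611.12759.
\bibitem{SV} S. \v{S}kondri\'c, A. Violini, On Lions' density patch problem at a critical level of regularity, arXiv:2604.16017.
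\bibitem{S} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{Z} X. Zhong, Global well-posedness and exponential decay to the Cauchy problem of nonhomogeneous Navier--Stokes equations with density-dependent viscosity and vacuum in $\mathbb R^2$, arXiv:2102.12940.
\end{thebibliography}

\end{document}
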